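\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mD}{{\mathcal D}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[A local $Tb$ theorem by least squares]
{A least squares proof of the local $Tb$ theorem for matrix weighted paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ros\'en's local $Tb$ theorem for matrix weighted
paraproducts. A least squares problem assigns a positive matrix to each dyadic
cube, and the Carleson estimate follows by telescoping the logarithms of the
determinants of these matrices. No stopping times or conical decompositions are
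used. The measure need not be doubling, and the Carleson constant is explicit and
grows linearly with the size of the matrices.
\end{abstract}

\keywords{local $Tb$ theorem, paraproduct, matrix weight, least squares,
Carleson measure}
\subjclass[2020]{42B20, 42B25, 42B37}

\maketitle

\section{Introduction}

The $L_2$ theory of paraproducts, operators familiar from the calculus of
Bony~\cite{Bony}, rests on the embedding theorem of Carleson~\cite{Car}. The
simplest example is
$$
  f\mapsto \sum_Q c_Q \Big(\fint_Q f\,dx\Big) h_Q,
$$
where $h_Q$ are the Haar functions on the line. This operator is bounded on
$L_2(\R)$ precisely when $\sum_{R\subset Q}|c_R|^2\lesssim |Q|$ for all dyadic
intervals $Q$, a condition that one finds by applying it to the functions $1_Q$.
In applications the action on $1_Q$ is often out of reach. A local $Tb$ theorem,
in the sense of Christ~\cite{Chr}, allows one to test instead on functions $b_Q$
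suited to the problem, provided their means stay away from zero.

A vector valued result of this kind is a key step in the solution of the Kato
square root problem by Auscher, Hofmann, Lacey, McIntosh and
Tchamitchian~\cite{AHLMcT}. There the coefficients $c_Q$ become a matrix function
$\gamma(t,x)$ on the upper half space, and there is a test function for every cube
and every direction. For degenerate elliptic equations, Auscher, Ros\'en and
Rule~\cite{ARR} needed means taken with respect to a diagonal matrix weight.
Ros\'en~\cite[Thm.~1.1]{Ros} then treated full matrix weights. The purpose of this
paper is to give a simple proof of his theorem, in the following quantitative
form. We write $\mD$ for the dyadic cubes in $\R^n$, $\ell(Q)$ for the sidelength
of $Q$, and $\widehat Q:=(0,\ell(Q)]\times Q$ for its Carleson box.

\begin{thm}\label{thm:main}
Let $n,N,M\ge1$, and let $\mu$ be a Borel measure on $\R^n$ with
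$0<\mu(Q)<\infty$ for all $Q\in\mD$. Let $W:\R^n\to\mL(\R^N)$ be symmetric and
positive definite $\mu$-almost everywhere. Assume that on every $Q\in\mD$ the
function $W^2$ is $\mu$-integrable and
\begin{equation}\label{eq:weight}
  \det\Big(\fint_Q W^2\,d\mu\Big)\le C_2^2\exp\Big(\fint_Q\ln\det W^2\,d\mu\Big).
\end{equation}
Set
$$
  E_Qf:=\Big(\int_Q W\,d\mu\Big)^{-1}\int_Q Wf\,d\mu,
$$
and $E_tf(x):=E_Qf$ when $x\in Q\in\mD$ and $\ell(Q)/2<t\le\ell(Q)$.

Let $\gamma:\R^{1+n}_+\to\mL(\R^N;\R^M)$ be measurable, and let
$0<C_3,C_4<\infty$. Suppose that for every $Q\in\mD$ and every unit vector
$v\in\R^N$ there is a function $b_Q^v:Q\to\R^N$ such that
\begin{gather*}
  (v,E_Qb_Q^v)=1,\\
  \int_Q|b_Q^v|^2\,d\mu\le C_3^2\mu(Q),\\
  \iint_{\widehat Q}|\gamma(t,x)E_tb_Q^v(x)|^2\,\frac{dt\,d\mu(x)}t\le C_4^2\mu(Q).
\end{gather*}
Then
\begin{equation}\label{eq:carleson}
  \sup_{Q\in\mD}\frac1{\mu(Q)}\iint_{\widehat Q}|\gamma(t,x)|^2\,
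  \frac{dt\,d\mu(x)}t\le 8C_2^2C_3^2C_4^2\,\ln(2^NC_2^2).
\end{equation}
\end{thm}

Here $|\gamma|$ is the Hilbert--Schmidt norm, so the same bound holds for the
operator norm. The constants are named as in \cite{Ros}, where $C_1$ is a doubling
constant for $\mu$. We need no doubling, we need \eqref{eq:weight} only on dyadic
cubes, and we need the bounds on $b_Q^v$ only over $Q$ and $\widehat Q$. Thus the
hypotheses in \cite{Ros} imply ours. In the arXiv version of \cite{Ros}, whose
numbering we follow, the integral in the conclusion is printed over $\R^{1+n}_+$.
This is a misprint for $\widehat Q$, as the proof there and the example in
Section~\ref{sec:example} show.

The earlier proofs are based on stopping times.
\begin{itemize}
\item[(i)] For $W=I$, the argument in \cite{AHLMcT} sorts the values of $\gamma$
into finitely many narrow cones, and stops when the means of a test function
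become too large or lose their direction.
\item[(ii)] For the diagonal weights in \cite{ARR}, a second stopping time
controls the oscillation of the weight.
\item[(iii)] For full matrix weights, \cite{Ros} uses a conical decomposition and
two such stopping times. The packing estimate for the first relies on the
self-improvement of scalar $A_\infty$ weights. That for the second relies on a
matrix martingale inequality and on a third stopping time, due to
Volberg~\cite{Vol}.
\end{itemize}
The double stopping time scheme is also the one used in the recent work of Brocchi
and Ros\'en~\cite{BR}. We know of no other proof for full matrix weights.

The proof below uses only the Riesz representation theorem, the Cauchy--Schwarz
inequality and linear algebra. Given $Q$ and $a\in\R^N$, we approximate the
function $Wa$ in $L_2(Q)$ by a function $b$, with the square norm of $\gamma E_tb$
over $\widehat Q$ as a penalty. The least cost is a quadratic form in $a$. Adding
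the mean of $W^2$ to it gives a matrix $Z_Q$ which lies between that mean and
twice that mean. A minimizer on $Q$ is a competitor on each child of $Q$, so $Z_Q$
exceeds the mean of the matrices of the children by at least the penalty paid in
the top half of $\widehat Q$. The test functions are used once, to show that the
weighted mean of the minimizer is not small. Consequently the decrease of
$\ln\det Z_Q$ controls $|\gamma|^2$, and \eqref{eq:weight} bounds the total
decrease. The argument depends on the penalty being quadratic, so it does not
address the variant with other radial functions of $\gamma$ that is mentioned in a
remark in \cite{Ros}.

Several ingredients have a history. Telescoping $\ln\det$ of the means of a matrix
weight to obtain a Carleson estimate is an idea of Treil and Volberg~\cite{TV};
for scalar weights see Fefferman, Kenig and Pipher~\cite{FKP} and
Buckley~\cite{Buck}. The matrix $Z_Q$ plays a role similar to that of the mean of
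the weight plus a Carleson sum in the Bellman function of Culiuc and
Treil~\cite{CT}. Comparing the minimum of a quadratic cost with the minima of its
subproblems is the dynamic programming step behind the Riccati equation of control
theory; see Kalman~\cite{Kal}. What we believe to be new is the use of a least
squares problem to convert the test functions into such a Bellman function. No
result from these papers is assumed.

Section~\ref{sec:weights} contains two known inequalities for matrices and matrix
weights, with their proofs. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. In Section~\ref{sec:example} we show that the linear
growth in $N$ in \eqref{eq:carleson} cannot be improved.

\section{Matrix weights and determinants}\label{sec:weights}

Dyadic cubes are half open, and $\ch(Q)$ is the set of the $2^n$ children of $Q$.
The $\mu$-mean of a matrix function $V$ is written $V_Q:=\fint_QV\,d\mu$. In
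particular $W_Q^2$ is the square of the mean of $W$, while $(W^2)_Q$ is the mean
of the square. Symmetric matrices are ordered as quadratic forms. We use that
$0<X\le Y$ implies $\det X\le\det Y$ and $Y^{-1}\le X^{-1}$, and that
$\tr(XY)\ge0$ when $X,Y\ge0$.

The first inequality expresses the concavity of $\ln\det$.

\begin{lem}\label{lem:concave}
For positive definite matrices $X$ and $Y$ we have
\begin{equation}\label{eq:tangent}
  \ln\det X-\ln\det Y\ge\tr\big(X^{-1}(X-Y)\big).
\end{equation}
If $V$ is integrable on $Q$ and positive definite almost everywhere, then
\begin{equation}\label{eq:jensen}
  \fint_Q\ln\det V\,d\mu\le\ln\det V_Q.
\end{equation}
\end{lem}

\begin{proof}
Sum $-\ln s\ge1-s$ over the eigenvalues $s$ of $X^{-1/2}YX^{-1/2}$ to get
\eqref{eq:tangent}. Taking $X=V_Q$ and $Y=V(x)$ and averaging over $x\in Q$ gives
\eqref{eq:jensen}.
\end{proof}

The second is the matrix reverse H\"older inequality, which was observed in
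\cite[Sec.~3]{Ros}.

\begin{lem}\label{lem:RH}
If \eqref{eq:weight} holds, then $(W^2)_Q\le C_2^2W_Q^2$.
\end{lem}

\begin{proof}
Since $(W^2)_Q-W_Q^2=\fint_Q(W-W_Q)^2d\mu\ge0$, every eigenvalue of
$W_Q^{-1}(W^2)_QW_Q^{-1}$ is at least $1$. Their product is
$\det(W^2)_Q/(\det W_Q)^2$, which is at most $C_2^2$ by \eqref{eq:weight} and by
\eqref{eq:jensen} for $V=W$. Hence every eigenvalue is at most $C_2^2$.
\end{proof}

\section{Least squares and telescoping}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Multiplying $\gamma$ by $C_3/C_4$, we may
assume that $C_4=C_3$. We may also assume, for some positive integer $k$, that
$|\gamma|\le k$ and that $\gamma(t,x)=0$ for $t\le2^{-k}$. Indeed, multiplying
$\gamma$ by the indicator of $\{t>2^{-k},\ |\gamma|\le k\}$ preserves the
hypotheses, and \eqref{eq:carleson} follows by monotone convergence as
$k\to\infty$.

For $Q\in\mD$, $a\in\R^N$ and $b\in L_2(Q):=L_2(Q,\mu;\R^N)$, define the cost
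$$
  J_Q(a,b):=\fint_Q\big(|Wa|^2+|Wa-b|^2\big)\,d\mu
  +\frac1{\mu(Q)}\iint_{\widehat Q}|\gamma E_tb|^2\,\frac{dt\,d\mu}t .
$$
Also put
$$
  A_Q:=\int_Q\int_{\ell(Q)/2}^{\ell(Q)}\gamma^*\gamma\,\frac{dt\,d\mu}t\ge0,
  \qquad \kappa:=8C_2^2C_3^4 .
$$

\begin{prop}\label{prop:main}
For every $Q\in\mD$ there is a symmetric matrix $Z_Q$ such that
$$
  (Z_Qa,a)=\min_{b\in L_2(Q)}J_Q(a,b),\qquad a\in\R^N,
$$
and the minimizer $b_a$ depends linearly on $a$. Define $K_Q\in\mL(\R^N)$ by
$K_Qa:=E_Qb_a$. Then
\begin{itemize}
\item[(i)] $(W^2)_Q\le Z_Q\le2(W^2)_Q$,
\item[(ii)] $\sum_{R\in\ch(Q)}\mu(R)(Z_Q-Z_R)\ge K_Q^*A_QK_Q$,
\item[(iii)] $Z_Q\le\kappa K_Q^*K_Q$.
\end{itemize}
\end{prop}

\begin{proof}
Let
$$
  \|b\|_Q^2:=\fint_Q|b|^2\,d\mu
  +\frac1{\mu(Q)}\iint_{\widehat Q}|\gamma E_tb|^2\,\frac{dt\,d\mu}t .
$$
As $\gamma$ is truncated, the last term involves only finitely many means $E_Rb$,
each of which is continuous on $L_2(Q)$. So $\|\cdot\|_Q$ is an equivalent Hilbert
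norm on $L_2(Q)$, with inner product $\langle\cdot,\cdot\rangle_Q$. By the Riesz
representation theorem there is a unique $b_a\in L_2(Q)$, linear in $a$, such that
\begin{equation}\label{eq:riesz}
  \langle b_a,b\rangle_Q=\fint_Q(Wa,b)\,d\mu=(W_Qa,E_Qb)
  \qquad\text{for all }b\in L_2(Q).
\end{equation}
Completing the square, we find
$$
  J_Q(a,b)=2((W^2)_Qa,a)-\|b_a\|_Q^2+\|b-b_a\|_Q^2 .
$$
Thus $b_a$ is the minimizer, and the minimum is a quadratic form in $a$.

(i) For all $b$ we have $J_Q(a,b)\ge((W^2)_Qa,a)$, and
$J_Q(a,0)=2((W^2)_Qa,a)$.

(ii) The box $\widehat Q$ is the disjoint union of the boxes $\widehat R$,
$R\in\ch(Q)$, and of its top half, where $E_tb_a=K_Qa$. On $\widehat R$ the
function $E_tb_a$ depends only on $b_a|_R$. Therefore
$$
  \mu(Q)(Z_Qa,a)=\mu(Q)J_Q(a,b_a)
  =\sum_{R\in\ch(Q)}\mu(R)J_R(a,b_a|_R)+(A_QK_Qa,K_Qa),
$$
and it remains to note that $J_R(a,b_a|_R)\ge(Z_Ra,a)$.

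(iii) Let $a\ne0$ and $v:=W_Qa/|W_Qa|$. By hypothesis $(W_Qa,E_Qb_Q^v)=|W_Qa|$ and
$\|b_Q^v\|_Q^2\le2C_3^2$. Using \eqref{eq:riesz}, first with $b=b_Q^v$ and then
with $b=b_a$, we get
$$
  |W_Qa|^2=\langle b_a,b_Q^v\rangle_Q^2\le2C_3^2\|b_a\|_Q^2
  =2C_3^2(W_Qa,K_Qa)\le2C_3^2|W_Qa|\,|K_Qa| .
$$
So $|W_Qa|\le2C_3^2|K_Qa|$. By (i) and Lemma~\ref{lem:RH}, we conclude that
$(Z_Qa,a)\le2C_2^2|W_Qa|^2\le\kappa|K_Qa|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (i) and (iii), $Z_Q$ is positive definite, $K_Q$ is invertible and
$Z_Q^{-1}\ge\kappa^{-1}(K_Q^*K_Q)^{-1}$. Hence \eqref{eq:tangent} and (ii) give
\begin{align*}
  \mu(Q)\ln\det Z_Q-\sum_{R\in\ch(Q)}\mu(R)\ln\det Z_R
  &\ge\tr\Big(Z_Q^{-1}\sum_{R\in\ch(Q)}\mu(R)(Z_Q-Z_R)\Big)\\
  &\ge\tr\big(Z_Q^{-1}K_Q^*A_QK_Q\big)\\
  &\ge\kappa^{-1}\tr\big(K_Q^{-1}A_QK_Q\big)=\kappa^{-1}\tr A_Q .
\end{align*}
Fix $Q_0\in\mD$. We may suppose that $\ell(Q_0)>2^{-k}$, since otherwise $\gamma$
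vanishes on $\widehat Q_0$. Sum the last inequality over all dyadic
$Q\subset Q_0$ with $\ell(Q)>2^{-k}$. The left hand sides telescope, and the
numbers $\tr A_Q$ add up to the integral of $|\gamma|^2$ over $\widehat Q_0$. This
yields
\begin{align*}
  \frac1\kappa\iint_{\widehat Q_0}|\gamma|^2\,\frac{dt\,d\mu}t
  &\le\mu(Q_0)\ln\det Z_{Q_0}
     -\sum_{R\subset Q_0,\ \ell(R)=2^{-k}}\mu(R)\ln\det Z_R\\
  &\le\mu(Q_0)\ln\det\big(2(W^2)_{Q_0}\big)-\int_{Q_0}\ln\det W^2\,d\mu\\
  &\le\mu(Q_0)\ln(2^NC_2^2).
\end{align*}
The second step uses both bounds in (i), and \eqref{eq:jensen} for $V=W^2$ on each
$R$. The third step is \eqref{eq:weight}. Since $C_4=C_3$, we have
$\kappa=8C_2^2C_3^2C_4^2$, and \eqref{eq:carleson} is proved.
\end{proof}

\section{An example}\label{sec:example}

Take $d\mu=dx$, $W=I$ and $M=1$. For $j=1,\ldots,N$ and $2^{-j}<t\le2^{1-j}$, let
$\gamma(t,x)a:=a_j$ be the $j$th coordinate of $a$, and let $\gamma=0$ for all
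other $t$. Choose $b_Q^v:=v1_Q$. Since $E_t$ is now a contraction on $L_2(\R^n)$,
we have
$$
  \iint_{\R^{1+n}_+}|\gamma E_tb_Q^v|^2\,\frac{dt\,dx}t
  \le\sum_{j=1}^Nv_j^2\,|Q|\ln2=|Q|\ln2 .
$$
So the hypotheses of Theorem~\ref{thm:main}, and those in \cite{Ros}, hold with
$C_2=C_3=1$ and $C_4^2=\ln2$. For the unit cube $Q$, however,
$$
  \iint_{\widehat Q}|\gamma|^2\,\frac{dt\,dx}t=N\ln2 .
$$
The Hilbert--Schmidt and operator norms agree when $M=1$, so the growth in $N$ in
\eqref{eq:carleson} is optimal for both. The integral of $|\gamma|^2\,dt\,dx/t$
over the whole half space is infinite, which shows that the conclusion must be
stated for Carleson boxes.

\end{document}
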